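\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathfrak A}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbf E}
\newcommand{\FF}{\mathbf F}
\newcommand{\RR}{\mathbf R}
\newcommand{\sem}[1]{\llbracket\,#1\,\rrbracket}
\newcommand{\Andthen}{\mathbin{\&}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Modularity and decidability of generic quantum logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum logic violates the modular law in infinite dimension. Every such violation is shown to be unstable: a norm-generic sequence of closed subspaces of Hilbert space generates a modular ortholattice, and each law of finite-dimensional quantum logic holds on a dense open set of interpretations. The same is true in $\sigma$-finite factors of type III. In these factors, the generic truth of Boolean combinations of sequents is shown to be decidable. The same algorithm decides generic truth in Hilbert space modulo finite-dimensional subspaces. The main tool is a theorem that every noncommutative polynomial has closed range on a dense open set of operator tuples.
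\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Birkhoff and von Neumann made two proposals that do not fit together \cite{BvN}. The first is that the propositions about a quantum system are the closed subspaces of a Hilbert space. The second is that these propositions obey the modular law
\begin{equation*}
a \wedge (b \vee (a \wedge c)) = (a \wedge b) \vee (a \wedge c).
\end{equation*}
As they knew, this law fails in infinite dimension, where a sum of closed subspaces need not be closed. Von Neumann kept modularity and turned to factors of type $\mathrm{II}_1$ \cite{Redei}. Most later work kept Hilbert space and settled for the orthomodular law.

The two choices lead to different theories. The identities that hold in all finite dimensions are those of any $\mathrm{II}_1$ factor, and they are decidable \cite{Herrmann}\cite{Harding}. Much less is known about the sublattices of the infinite-dimensional lattice \cite{HardingWang}, and Fritz proved that the implications between its equations are undecidable \cite{Fritz}. The same division runs through Kornell's work on natural deduction \cite{Kornell}. His propositional system is motivated by experiments on arbitrary quantum systems, but his predicate logic of quantum sets takes values in products of finite-dimensional lattices, which satisfy many more laws.

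In Kornell's semantics, a sequent $\phi_1, \ldots, \phi_n \vdash \psi$ predicts that if $\phi_1, \ldots, \phi_n$ are verified in that order, then a test of $\psi$ will succeed. An apparatus, however, determines a projection only approximately. The natural measure of the error is the operator norm, because $\|p-q\|$ is the supremum over all states of the difference between the probabilities of $p$ and $q$. We may therefore ask which failures of a logical law survive all sufficiently small errors. Failures of the distributive law can survive. This paper shows that failures of the modular law cannot.

\begin{definition}\label{1.1}
Let $\A$ be a unital C*-algebra of operators on a Hilbert space $\H$.
\begin{enumerate}
\item An \emph{interpretation in $\A$} assigns a projection in $\A$ to each of countably many propositional letters. Interpretations carry the product of the norm topologies, which is completely metrizable.
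\item The \emph{value} $\sem{\phi}$ of a formula in the connectives $\wedge$, $\vee$, $\rightarrow$, and $\neg$ is computed in the ortholattice of closed subspaces of $\H$, with $a \rightarrow b = \neg a \vee (a \wedge b)$.
\item A sequent $\phi_1, \ldots, \phi_n \vdash \psi$ is \emph{true} if $\sem{\phi_1} \Andthen \cdots \Andthen \sem{\phi_n} \leq \sem{\psi}$. Here $a \Andthen b = (a \vee \neg b) \wedge b$ associates to the left, and the empty product is $\H$.
\item A statement about interpretations is \emph{generically true} if it holds on a dense open set.
\end{enumerate}
\end{definition}

In the following results, $\A$ is either the algebra $B(\H)$ of all bounded operators on a separable infinite-dimensional Hilbert space or a $\sigma$-finite factor of type III. The latter is the typical algebra of local observables in quantum field theory \cite{Haag}. Neither has a modular lattice of projections.

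\begin{result}[modularity]\label{R1}
For a comeager set of interpretations in $\A$, the values of all formulas form a modular ortholattice. Indeed, the sum of any two values is closed.
\end{result}

\noindent It is easy to perturb two subspaces so that their sum is closed. The difficulty is that only the letters may be perturbed, whereas the conclusion concerns all compound formulas, in which a letter may occur many times, with and without negation. The modular sublattices that were previously exhibited in this setting, such as those of Bruns and Roddy \cite{BrunsRoddy} and of Wehrung \cite{Wehrung}, come from carefully chosen subspaces. By Result~\ref{R1}, a typical choice will do.

Modularity is only one of the laws that are recovered:

\begin{result}[finite-dimensional laws]\label{R2}
The value of each formula is a norm-continuous function on a dense open set of interpretations in $\A$. Each sequent that is true in all finite-dimensional interpretations is generically true in $\A$.
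\end{result}

\noindent Thus, an entailment that is valid in finite dimension has no counterexample that is stable under small errors. In this sense, the two proposals of Birkhoff and von Neumann are compatible. The statement is reminiscent of the argument of Meyer \cite{Meyer} and Kent \cite{Kent} that finite precision nullifies the Kochen--Specker theorem. Their argument uses specially chosen dense sets, whereas the sets in Result~\ref{R2} are also open.

The undecidability found by Fritz disappears as well. We say that a sequent is \emph{true modulo finite-dimensional subspaces} if $a \wedge \sem{\psi}$ has finite codimension in $a = \sem{\phi_1} \Andthen \cdots \Andthen \sem{\phi_n}$.

\begin{result}[decidability]\label{R3}
There is an algorithm that decides whether a given Boolean combination of sequents is generically true in a $\sigma$-finite factor of type III. The answer does not depend on the factor. It is also the answer for $B(\H)$ when each sequent is read modulo finite-dimensional subspaces.
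\end{result}

\noindent In particular, we can decide whether an inference from finitely many sequents to another has a stable counterexample. This is a different question from the decidability of exact validity that is raised in \cite{Kornell} and \cite{HardingWang}. We also do not decide generic truth in $B(\H)$ without the qualification about finite-dimensional subspaces.

Birkhoff and von Neumann motivated the modular law by the existence of a dimension function, and Kaplansky showed that every complete modular ortholattice is a continuous geometry \cite{Kaplansky}. This motivation does not account for Result~\ref{R1}:

\begin{result}[dimension]\label{R4}
For a nonempty open set of interpretations in $\A$, the lattice of values admits no real function $d$ such that $d(0) = 0$, $d(\H) = 1$, and $d(a \vee b) + d(a \wedge b) = d(a) + d(b)$.
\end{result}

The analytic content of the paper is a theorem about operators:

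\begin{result}[closed range]\label{R5}
Let $F$ be a matrix of complex polynomials in the noncommuting variables $t_1, t_1^*, \ldots, t_k, t_k^*$. Then, $F(t, t^*)$ has closed range for all $t$ in a norm-dense open subset of $\A^k$.
\end{result}

\noindent The case $F = t_1$ follows from the known density of the one-sided invertible elements; see \cite{BrownPedersen}. For the general case, we show that a linear pencil is generically block triangular, with a surjective block followed by an injective block. In finite dimension, decompositions of this kind are familiar from general representations of quivers \cite{Schofield} and from noncommutative rank \cite{FortinReutenauer}. Those arguments count dimensions, which we cannot do. Instead, we use a lemma of Kirchberg and Phillips \cite{KP} to reproduce a null vector of the adjoint pencil with infinite multiplicity, and we couple the rest of the space to these copies. The same perturbation, applied to several pencils at once, yields Result~\ref{R3}.

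We borrow two further ideas. The passage from closed sums to finite dimension uses the finite witness argument of Herrmann and Roddy \cite{HerrmannRoddy}. The pencils with constant positive real part in section~\ref{S5} are akin to those in Vol\v ci\v c's study of stable polynomials \cite{Volcic}.

\subsection*{Conventions}
Hilbert spaces are complex, representations are unital, and closed subspaces are identified with their projections. From now on, unless we say otherwise, $\A \subseteq B(\H)$ is any unital purely infinite simple C*-algebra with $K_0(\A) = 0$. Any two nonzero projections in matrix algebras over $\A$ are then Murray--von Neumann equivalent \cite{Cuntz}, and $\A$ has no nonzero finite-dimensional representations. The $\sigma$-finite factors of type III and the Calkin algebra are examples. We write $X$ for the space of $g$-tuples of self-adjoint elements of $\A$, with the maximum norm.

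\section{Pencils, morphisms, and null vectors}\label{S2}

This section collects the linear algebra that we need.

\begin{definition}\label{2.1}
Let $V$ and $W$ be finite-dimensional Hilbert spaces.
\begin{enumerate}
\item A \emph{pencil} $L\colon V \to W$ is a tuple $(A_0, \ldots, A_g)$ of linear maps $V \to W$. Its \emph{linear coefficients} are $A_1, \ldots, A_g$, and its \emph{size} is $\dim V + \dim W$. It is \emph{nonzero} if its size is nonzero. Its \emph{adjoint} is $L^* = (A_0^*, \ldots, A_g^*)$.
\item For a tuple $y$ of self-adjoint operators on a Hilbert space $\K$, we write
\begin{equation*}
L(y) = A_0 \otimes 1 + \sum_{i=1}^g A_i \otimes y_i \colon V \otimes \K \to W \otimes \K.
\end{equation*}
\item A \emph{morphism} from $L$ to a pencil $(A_0', \ldots, A_g')\colon V' \to W'$ is a pair of linear maps $P\colon V \to V'$ and $Q \colon W \to W'$ such that $A_i' P = Q A_i$ for $0 \leq i \leq g$.
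\item A \emph{subpencil} $L_1$ of $L$ is the restriction of $L$ to subspaces $(V_1, W_1)$ such that $A_i V_1 \subseteq W_1$ for $0 \leq i \leq g$. The \emph{quotient} $L/L_1$ is the induced pencil $V_1^\perp \to W_1^\perp$.
\end{enumerate}
\end{definition}

Pencils are the representations of a Kronecker quiver. The image of a morphism is a subpencil of its codomain that is isomorphic to a quotient of its domain. If $(P,Q)$ is a morphism $L \to M$, then its \emph{adjoint} $(Q^*, P^*)$ is a morphism $M^* \to L^*$. Furthermore, $(L/L_1)^*$ is a subpencil of $L^*$ with quotient $L_1^*$.

\begin{definition}\label{2.2}
Let $x \in X$. A pencil $L$ is
\begin{enumerate}
\item \emph{injective at $x$} if $L(x)$ is bounded below;
\item \emph{surjective at $x$} if $L^*$ is injective at $x$;
\item \emph{strictly injective at $x$} if it is injective but not surjective at $x$;
\item \emph{split at $x$} if it has a subpencil $L_1$ such that $L_1$ is surjective and $L/L_1$ is injective at $x$.
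\end{enumerate}
\end{definition}

All four conditions are open in $x$, and they depend only on the isomorphism class of $L$. The pencil $L$ is split at $x$ if and only if $L^*$ is. Injectivity and surjectivity mean that $L(x)$ has a left inverse and a right inverse, respectively, with entries in $\A$.

\begin{lemma}\label{2.3}
A pencil $L$ is injective at $x$ if and only if $L(\rho(x))$ has trivial kernel for each representation $\rho$ of $\A$. If $L_1$ is a subpencil of $L$, then the following hold at each $x \in X$:
\begin{enumerate}
\item if $L$ is injective, then so is $L_1$, and if $L$ is surjective, then so is $L/L_1$;
\item if $L_1$ and $L/L_1$ are both injective or both surjective, then so is $L$;
\item if $L$ is injective and $L_1$ is surjective, then $L/L_1$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
A left inverse of $L(x)$ is a left inverse in each representation. If there is none, then some state on the matrix algebra over $\A$ annihilates $L(x)^*L(x)$. Its GNS representation has the form $\mathrm{id} \otimes \rho$, and its cyclic vector is a null vector of $L(\rho(x))$.

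The operator $L(\rho(x))$ is block triangular, which gives the claims about injectivity in (1) and (2). The claims about surjectivity follow by taking adjoints. If $L_1$ is surjective at $x$, then each null vector of $(L/L_1)(\rho(x))$ is the second component of a null vector of $L(\rho(x))$, which gives (3).
\end{proof}

The \emph{support} of a vector $\zeta \in W \otimes \K$ is the least subspace $U \subseteq W$ such that $\zeta \in U \otimes \K$. If $\zeta$ has \emph{full} support $W$, then its components with respect to a basis of $W$ are linearly independent. In that case, if $E$ is their span, then each vector in $V' \otimes E$ is equal to $(P \otimes 1)\zeta$ for a unique linear map $P \colon W \to V'$. The next lemma removes accidental relations among these components.

\begin{lemma}\label{2.4}
Let $L\colon V \to W$ be a pencil, and let $y$ be a tuple of self-adjoint operators on an infinite-dimensional Hilbert space $\K$. Let $\zeta$ be a null vector of $L(y)^*$ with full support, and let $E$ be the span of its components. Then, there are self-adjoint tuples $y'$ arbitrarily close to $y$ such that
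\begin{enumerate}
\item $L(y')^* \zeta = 0$;
\item for each pencil $M\colon V' \to W'$, each null vector of $M(y')$ in $V' \otimes E$ is equal to $(P \otimes 1) \zeta$ for some morphism $(P,Q)\colon L^* \to M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L = (A_i)$, and let $\tau^1, \ldots, \tau^N$ be a basis of $\{\tau \in W^g : \sum_{i \geq 1} A_i^* \tau_i = 0\}$. Choose orthonormal vectors $\eta_1, \ldots, \eta_N$ that are orthogonal to $E + \sum_i y_i E$. Since $\zeta$ has full support, there are operators $u_i$ that vanish on $E^\perp$ and satisfy $(1 \otimes u_i)\zeta = \sum_\nu \tau_i^\nu \otimes \eta_\nu$. Their adjoints vanish on $E$. For $\eps > 0$, let $y_i' = y_i + \eps(u_i + u_i^*)$. Claim (1) follows from the choice of the $\tau^\nu$.

Let $M = (B_i)$, and assume that $M(y')(P \otimes 1)\zeta = 0$. The component of this equation along $\eta_\nu$ is $\eps\sum_{i \geq 1} B_i P \tau_i^\nu = 0$. Hence, the map $\tau \mapsto \sum_{i \geq 1} B_i P \tau_i$ factors through the map $\tau \mapsto \sum_{i \geq 1} A_i^* \tau_i$. In other words, there is a linear map $Q\colon V \to W'$ such that $B_i P = Q A_i^*$ for $i \geq 1$. It follows that
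\begin{equation*}
((B_0 P - Q A_0^*) \otimes 1) \zeta = M(y')(P \otimes 1)\zeta - (Q \otimes 1) L(y')^* \zeta = 0.
\end{equation*}
Since $\zeta$ has full support, we conclude that $B_0 P = Q A_0^*$.
\end{proof}

\section{Perturbation, splitting, and closed range}\label{S3}

This section proves Result~\ref{R5}. We begin with the perturbation on which the paper depends.

\begin{proposition}\label{3.1}
Let $x \in X$ and $r > 0$. For $1 \leq j \leq k$, let $S_j \colon V_j \to W_j$ be nonzero pencils such that
\begin{enumerate}
\item the linear coefficients of each $S_j$ have no common nonzero null vector;
\item each nonzero morphism $S_j^* \to S_l$ is an isomorphism;
\item for each $j$, there are a representation $\rho_j$ of $\A$, a self-adjoint tuple $y^j$ on the same space with $\|y^j - \rho_j(x)\| < r$, and a null vector $\zeta_j$ of $S_j(y^j)^*$ with full support.
\end{enumerate}
Then, there is a point of $X$ at distance less than $3r$ from $x$ at which each $S_j$ is injective and at which $S_j$ is surjective only if $S_j^*$ is isomorphic to one of $S_1, \ldots, S_k$.
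\end{proposition}

\begin{proof}
We may assume that the pencils are pairwise nonisomorphic. By (1), each $W_j$ is nonzero, so we may also assume that $\|\zeta_j\| = 1$.

Say that $j$ is \emph{paired} with $l$ if $S_j^* \cong S_l$, where possibly $j = l$. In that case, the morphisms $S_j^* \to S_l$ form a one-dimensional space. Indeed, each morphism differs from some multiple of a fixed isomorphism by a noninvertible morphism, which is zero by (2). We now arrange that $S_l = S_j^*$. If $j \neq l$, then we simply replace $S_l$. If $j = l$, then the adjoint is a conjugate-linear involution of this one-dimensional space, so it fixes an isomorphism $(P, P^*)$. We then replace $S_j$ by $S_j P$, whose coefficients are self-adjoint.

Let $\rho = \bigoplus_j \rho_j$ and $y = \bigoplus_j y^j$, and let $E$ be the span of the components of all the $\zeta_j$. These components form a basis of $E$. After applying Lemma~\ref{2.4} to each summand, we may assume that
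\begin{equation}\label{null}
\ker S_l(y) \cap (V_l \otimes E) =
\begin{cases}
\CC \zeta_j & \text{if } S_l = S_j^*,\\
0 & \text{if $l$ is unpaired.}
\end{cases}
\end{equation}

Let $G_0 = E + \sum_i y_i E$, and let $G$ be a finite-dimensional subspace that properly contains $G_0$. Lemma~\ref{A.1} provides a point $x' \in X$ with $\|x' - x\| < 3r$ and a linear map $\xi \mapsto \hat \xi$ from $G$ to $\A$ such that $\hat\xi^* \hat\eta = \langle \xi | \eta \rangle 1$ for $\xi, \eta \in G$ and $x_i' \hat \xi = \widehat{y_i \xi}$ for $\xi \in E$. Applying this map to components, we obtain an operator $\hat w\colon \H \to V \otimes \H$ for each $w \in V \otimes G$. For each pencil $M\colon V \to W$, we have
\begin{equation}\label{hat}
M(x') \hat w = \widehat{M(y) w} \qquad (w \in V \otimes E).
\end{equation}
For a subspace $Z \subseteq V \otimes G$, let $\hat Z$ be the sum of the ranges of the operators $\hat w$ for $w \in Z$. It is a copy of $Z \otimes \H$ whose projection is a matrix over $\A$. Let $\EE = \hat E$, let $\FF = \H \ominus \EE$, and let $f \in \A$ be the projection onto $\FF$.

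\emph{The coupling.} If $j$ is paired, then let
\begin{equation*}
Z_j = \{w \in W_j \otimes E : S_j(y)^* w \perp V_j \otimes E\}, \qquad Z_j^0 = Z_j \ominus \CC \zeta_j, \qquad Y_j = S_j(y)^* Z_j^0.
\end{equation*}
By \eqref{null}, $S_j(y)^*$ maps $Z_j^0$ bijectively onto $Y_j \subseteq V_j \otimes (G_0 \ominus E)$. If $j$ is unpaired, then let $Y_j = 0$. In both cases, let $\RR_j = (V_j \otimes \FF) \ominus \hat Y_j$. If $j$ is paired with $l$, then $\RR_j \neq 0$ because $V_j = W_l \neq 0$ and $G \neq G_0$. We may therefore choose a partial isometry $b_j \colon V_j \otimes \H \to \H$ over $\A$ whose initial space is $\RR_j$ and whose final space is $\H$ if $j$ is paired and a proper subspace of $\H$ otherwise.

Let $S_j = (A_{j0}, \ldots, A_{jg})$. We claim that there are $v_1, \ldots, v_g \in (1-f) \A f$ such that
\begin{equation}\label{coupling}
\hat\zeta_j^* \sum_{i \geq 1} A_{ji} \otimes v_i = b_j \qquad (1 \leq j \leq k).
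\end{equation}
Write $\zeta_j = \sum_a e_{ja} \otimes \zeta_{ja}$ for an orthonormal basis $(e_{ja})_a$ of $W_j$, and let $(\xi_{ja})$ be the basis of $E$ that is dual to $(\zeta_{ja})$. If $v_i = \sum_{j,a} \hat \xi_{ja} v_{ija}$ with $v_{ija} \in \A f$, then the left side of \eqref{coupling} is $\sum_{i,a} e_{ja}^* A_{ji} \otimes v_{ija}$. By (1), the functionals $e_{ja}^* A_{ji}$ with $i \geq 1$ span the dual of $V_j$. Since $b_j = b_j(1 \otimes f)$, the claim follows.

For $\eps > 0$, let $x_i^\eps = x_i' + \eps(v_i + v_i^*)$, and let $T_j = S_j(x^\eps)$. We show that $x^\eps$ is the desired point when $\eps$ is sufficiently small. We make two observations. First, the compression of $T_j$ to a map $V_j \otimes \EE \to W_j \otimes \EE$ does not depend on $\eps$. By \eqref{hat}, it is the amplification of the compression of $S_j(y)$ to a map $V_j \otimes E \to W_j \otimes E$. Second, $\hat\zeta_j^* S_j(x') = 0$ by \eqref{hat}, and each $v_i^*$ has its range in $\FF$, so
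\begin{equation}\label{row}
\hat\zeta_j^* T_j = \eps b_j.
\end{equation}
To prove that $T_j$ is bounded below, it is sufficient to prove that it is bounded below on $V_j \otimes \EE$ and that $\|(1 \otimes f) w\|$ is bounded by a multiple of $\|T_j w\|$. These bounds may depend on $\eps$.

\emph{Unpaired indices.} By \eqref{null} and \eqref{hat}, $S_j(x')$ is bounded below on $V_j \otimes \EE$. Hence, so is $T_j$ for small $\eps$. By \eqref{row}, $\eps\|(1 \otimes f) w\| \leq \|T_j w\|$. Thus, $T_j$ is bounded below. It is not surjective because $T_j^* \hat \zeta_j h = 0$ whenever $b_j^* h = 0$.

\emph{Paired indices.} Let $B_j$ be the compression of $T_j$ to a map $V_j \otimes \FF \to \hat Z_j$. When $\eps = 0$, its adjoint is the restriction of $S_j(x')^*$, which maps $\hat Z_j^0$ bijectively onto $\hat Y_j$ and annihilates $\hat\zeta_j \H$. Using \eqref{row}, we find that
\begin{equation*}
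B_j = \begin{pmatrix} C_j + O(\eps) & O(\eps) \\ 0 & \eps \hat\zeta_j b_j \end{pmatrix}
\colon \hat Y_j \oplus \RR_j \to \hat Z_j^0 \oplus \hat \zeta_j \H,
\end{equation*}
where $C_j$ is invertible. Since $b_j$ maps $\RR_j$ unitarily onto $\H$, the operator $B_j$ is invertible for small $\eps > 0$. By the first observation and the definition of $Z_j$, we have $T_j(V_j \otimes \EE) \perp \hat Z_j$. The component of $T_j w$ in $\hat Z_j$ is therefore $B_j (1 \otimes f) w$, and this bounds $\|(1 \otimes f) w\|$ as required.

Finally, let $j$ be paired with $l$, so that $T_j = T_l^*$. Write a vector $w \in V_j \otimes \EE$ as $w' + w''$ with $w' \in \hat Z_l$ and $w'' \perp \hat Z_l$. The space $Z_l$ is the kernel of the compression of $S_j(y)$. Hence, $\|w''\|$ is bounded by a multiple of the norm of the component of $T_j w$ in $W_j \otimes \EE$. Furthermore, $T_j w' = B_l^* w'$, and $B_l$ is invertible, so $\|w'\|$ is also bounded by a multiple of $\|T_j w\|$. Therefore, $T_j$ is bounded below.
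\end{proof}

\begin{theorem}\label{3.2}
Each pencil is split on a dense open subset of $X$.
\end{theorem}

\begin{proof}
Splitting is an open condition. Suppose that $L\colon V \to W$ is a pencil of least size that is split at no point of some nonempty open set $O$. Then, $L$ is nonzero, and $L^*$ is a counterexample of the same size for the same set $O$. In particular, neither pencil is injective at any point of $O$. The following two claims apply to both.

(a) \emph{No nonzero subpencil $L_1$ of $L$ is surjective at any point of $O$.} Otherwise, $L_1$ is surjective on a nonempty open subset of $O$. By minimality, $L/L_1$ is split at some point of this subset. There is then a subpencil $L_2 \supseteq L_1$ such that $L_2/L_1$ is surjective and $L/L_2$ is injective at that point. By Lemma~\ref{2.3}(2), $L$ is split there, a contradiction.

(b) \emph{Each proper subpencil of $L$ is injective on a dense subset of $O$.} Indeed, it is split on a dense subset by minimality, and its surjective part is zero by (a).

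We verify the hypotheses of Proposition~\ref{3.1} for the single pencil $L = (A_i)$. If $u \neq 0$ is a common null vector of $A_1, \ldots, A_g$, then the subpencil $(\CC u, \CC A_0 u)$ is surjective everywhere, contrary to (a). This proves hypothesis (1).

The image of a nonzero morphism $L^* \to L$ is a nonzero quotient of $L^*$. Its adjoint is a nonzero subpencil of $L$, so by (a), this image is injective at no point of $O$. By (b), the image is not a proper subpencil of $L$. The morphism is thus onto, and it is an isomorphism because $L^*$ and $L$ have the same size. This proves hypothesis (2).

Let $O$ contain the open ball of radius $3r$ about $x$. For each proper subspace $U \subseteq W$, claim (b) provides a point $z$ with $\|z - x\| < r$ at which the subpencil $(U, V)$ of $L^*$ is injective. Since $L^*$ is not injective at $z$, there is a representation $\rho$ such that $L(\rho(z))^*$ has a nonzero null vector. The support of this vector is not contained in $U$. Repeating this step, we obtain finitely many points $z^\nu$, representations $\rho_\nu$, and null vectors whose supports span $W$. The direct sum of these vectors has full support, and it is a null vector of $L(y)^*$ for $y = \bigoplus_\nu \rho_\nu(z^\nu)$. Since $\|y - \bigoplus_\nu \rho_\nu(x)\| < r$, this proves hypothesis (3).

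By Proposition~\ref{3.1}, $L$ is injective at some point of $O$, a contradiction.
\end{proof}

\begin{corollary}\label{3.3}
Result~\ref{R5} holds for $\A$. It also holds for $B(\H)$ when $\H$ is separable and infinite-dimensional.
\end{corollary}

\begin{proof}
Passing to real and imaginary parts, we may assume that the variables are self-adjoint. By Higman's linearization, the direct sum of $F$ and an identity matrix becomes a pencil after multiplication on both sides by invertible polynomial matrices; see \cite{FortinReutenauer}. It is thus sufficient to treat a pencil $L$. Where $L$ is split, we have
\begin{equation*}
T := L(x) = \begin{pmatrix} T_1 & T_3 \\ 0 & T_2 \end{pmatrix},
\end{equation*}
where $T_1$ has a right inverse $R_1$ and $T_2$ has a left inverse $R_2$. The operator
\begin{equation*}
R = \begin{pmatrix} R_1 & -R_1 T_3 R_2 \\ 0 & R_2 \end{pmatrix}
\end{equation*}
satisfies $TRT = T$, so $T$ has closed range.

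For $B(\H)$, apply Theorem~\ref{3.2} to the Calkin algebra. The quotient map is continuous and open on self-adjoint tuples, so the preimage of the resulting set is dense and open. On this preimage, $T_1$ and $T_2$ have one-sided inverses modulo compact operators and hence modulo operators of finite rank. The same formula yields an operator $R$ such that $N = T - TRT$ has finite rank. Choose $C$ with $NCN = N$. Then, $T(R + (1 - RT) C (1 - TR))T = T$, so $T$ has closed range.
\end{proof}

\section{Modularity, continuity, and dimension}\label{S4}

This section proves Results \ref{R1}, \ref{R2}, and \ref{R4}. Here, $\A$ may also be $B(\H)$ for a separable infinite-dimensional Hilbert space $\H$. A formula involves finitely many letters, so we work with $k$-tuples of projections.

Let $\Omega \subseteq \A^k$ be the set of tuples of left-invertible elements. Taking real and imaginary parts, we regard it as an open subset of $X$ for $g = 2k$. For $\sigma \subseteq \{1, \ldots, k\}$ and $t \in \Omega$, let $\pi_\sigma(t)$ be the interpretation that assigns $\ran t_j$ to the $j$th letter if $j \in \sigma$ and assigns $(\ran t_j)^\perp$ to it otherwise.

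\begin{lemma}\label{4.1}
The maps $\pi_\sigma$ are continuous and open, and their ranges cover the $k$-tuples of projections in $\A$.
\end{lemma}

\begin{proof}
The range projection of a left-invertible element $t$ is $p = t(t^*t)^{-1}t^*$, which is continuous in $t$. If $q$ is a projection with $\|q - p\| < 1$, then $qt$ is left invertible with range projection $q$, and $qt \to t$ as $q \to p$. This proves openness. Finally, for each projection $p$, either $p$ or $1-p$ is the range projection of an isometry in $\A$.
\end{proof}

\begin{definition}\label{4.2}
A formula is \emph{normal} if it is built from letters and negated letters using $\wedge$ and $\vee$. Its \emph{algebraic value} $|\phi| \subseteq \sem{\phi}$ is computed in the same way as its value, except that $\vee$ is interpreted as the sum of linear subspaces, without closure.
\end{definition}

By the De Morgan laws, each formula can be effectively rewritten as a normal formula with the same value in all interpretations.

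\begin{lemma}\label{4.3}
From a normal formula $\phi$ and a set $\sigma$, we can compute a pencil $L = (L' \;\; L'')$ with Gaussian integer coefficients, where $L'$ is its first column, such that in each interpretation $\pi_\sigma(t)$,
\begin{equation*}
|\phi| = \{u \in \H : L'(t) u + L''(t) w = 0 \text{ for some } w\}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $u \in \ran t_j$ if and only if $u - t_j w = 0$ for some $w$, and $u \perp \ran t_j$ if and only if $t_j^* u = 0$. For a conjunction, combine the two systems of equations, keeping their auxiliary unknowns distinct. For a disjunction, impose the two systems on new unknowns $u_1$ and $u_2$, and add the equation $u - u_1 - u_2 = 0$.
\end{proof}

\begin{theorem}\label{4.4}
For each normal formula $\phi$, it is generically true that $|\phi| = \sem{\phi}$. For each formula $\phi$, the value $\sem{\phi}$ lies in $\A$ and is norm continuous on a dense open set of interpretations.
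\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{4.3}, $|\phi|$ is the preimage of $\ran L''(t)$ under $L'(t)$. By Corollary~\ref{3.3}, it is closed for all $t$ in a dense open subset of $\Omega$. By Lemma~\ref{4.1}, it is generically true that $|\phi|$ is closed. The same holds for each of the finitely many subformulas of $\phi$, and the first claim follows by induction.

For the second claim, it is sufficient to consider the connectives $\neg$ and $\vee$, and negation is immediate. Assume the claim for $p = \sem{\phi}$ and $q = \sem{\psi}$. By the first claim, there is a dense open set $O$ on which $p$ and $q$ are continuous and lie in $\A$ and on which the sum of their ranges is closed. There, $a = p+q$ has closed range, because $a$ is the product of the row $(p \;\; q)$ with its adjoint. Thus, the relatively closed sets
\begin{equation*}
O_n = \{\text{interpretations in } O : a^2 \geq a/n\}
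\end{equation*}
cover $O$. By the Baire category theorem, the union of their interiors is dense. On $O_n$, the projection $\sem{\phi \vee \psi}$ is $\min(na, 1)$, which lies in $\A$ and is continuous.
\end{proof}

\begin{corollary}\label{4.5}
For a comeager set of interpretations in $\A$, the sum of any two values is closed, and the ortholattice of values is modular.
\end{corollary}

\begin{proof}
There are countably many normal formulas, so on a comeager set, $|\phi| = \sem{\phi}$ for all of them. The values then form a sublattice of the modular lattice of all linear subspaces of $\H$.
\end{proof}

Given a sequent $\phi_1, \ldots, \phi_n \vdash \psi$, let $\theta$ be a formula that expresses $\phi_1 \Andthen \cdots \Andthen \phi_n$. We call a normal form $\chi$ of $\theta \wedge \neg(\theta \wedge \psi)$ the \emph{defect} of the sequent. Its value is $\sem{\theta} \ominus \sem{\theta \wedge \psi}$. Hence, the sequent is true if and only if $\sem{\chi} = 0$, and it is true modulo finite-dimensional subspaces if and only if $\sem{\chi}$ is finite-dimensional. By Theorem~\ref{4.4}, each of these two conditions is locally constant on a dense open set.

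\begin{corollary}\label{4.6}
Each sequent that is true in all finite-dimensional interpretations is generically true in $\A$.
\end{corollary}

\begin{proof}
Let $\chi$ be its defect. By Theorem~\ref{4.4}, it is sufficient to show that $|\chi| = 0$ in each interpretation. Let $u \in |\chi|$. We attach a vector of $|\phi|$ to each occurrence of a subformula $\phi$, beginning with $u$ at $\chi$. At a conjunction, we pass the vector to both conjuncts. At a disjunction, we write it as a sum of vectors in the algebraic values of the disjuncts.

Let $E$ be the finite-dimensional span of all the attached vectors. Reinterpret each letter in $E$ as the span of the vectors that are attached to its unnegated occurrences. The vectors that are attached to its negated occurrences are orthogonal to this span. By induction, each attached vector lies in the new value of its subformula. The new value of $\chi$ is zero by assumption, so $u = 0$.
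\end{proof}

\begin{proposition}\label{4.7}
Result~\ref{R4} holds for $\A$.
\end{proposition}

\begin{proof}
Let $t_1, t_2, t_3 \in \A$ be isometries whose range projections sum to $1$. The subspace $\{t_1 h_1 + t_2 h_2 + t_3 h_3 : h_1 + h_2 + h_3 = 0\}$ is the range of an isometry $t_4 \in \A$, and it is a complement of each of the three ranges. Let $t_5 = t_1 + t_4$. The following rows are invertible:
\begin{equation*}
(t_1 \;\; t_2 \;\; t_3), \quad (t_1 \;\; t_4), \quad (t_2 \;\; t_4), \quad (t_3 \;\; t_4), \quad (t_1 \;\; t_5), \quad (t_4 \;\; t_5).
\end{equation*}
This is an open condition. By Lemma~\ref{4.1}, the corresponding direct sum decompositions of $\H$ hold for a nonempty open set of interpretations $(a_1, \ldots, a_5)$. For a function $d$ as in Result~\ref{R4}, the last two decompositions give $d(a_1) = d(a_4)$. The preceding three then give $d(a_1) = d(a_2) = d(a_3) = 1/2$, which contradicts the first.
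\end{proof}

\section{Requirements and decidability}\label{S5}

This section proves Result~\ref{R3}. The algebra $\A$ is again as in our conventions. We first determine when finitely many pencils can be injective at the same point.

\begin{definition}\label{5.1}
A \emph{requirement} is a finite list of nonzero pencils, some of which are \emph{marked}. It \emph{holds at $x \in X$} if each listed pencil is injective and each marked pencil is strictly injective at $x$. A \emph{multiplier} of a pencil $(A_i)\colon V \to W$ is a linear map $Q \colon W \to V$ such that $A_1 Q, \ldots, A_g Q$ are skew-adjoint and $D = \Re(A_0 Q)$ is positive semidefinite and nonzero.
\end{definition}

\begin{lemma}\label{5.2}
Let $L\colon V \to W$ be a pencil.
\begin{enumerate}
\item If $L$ has no multiplier, then $L(y)^*$ has a null vector with full support for some tuple $y$ of self-adjoint matrices.
\item If $L$ has an invertible multiplier $Q$, then at each $x \in X$, the following are equivalent: $L$ is injective; $L$ is surjective; the subpencil $(\ker D, W)$ of $LQ$ is injective.
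\end{enumerate}
\end{lemma}

\begin{proof}
Let $W = \CC^m$, and consider the real-linear map
\begin{equation*}
\Phi(\Gamma, M_1, \ldots, M_g) = A_0^* \Gamma + \sum_{i \geq 1} A_i^* M_i
\end{equation*}
on tuples of self-adjoint $m \times m$ matrices. Its adjoint for the real trace pairing takes $Q$ to $(\Re(A_i Q))_{i \geq 0}$. Suppose that no element of $\ker \Phi$ has a positive definite first entry. By separation, there is a nonzero positive semidefinite $D$ such that $(D, 0, \ldots, 0)$ is orthogonal to $\ker \Phi$. This tuple is in the range of the adjoint, so $L$ has a multiplier.

Thus, if $L$ has no multiplier, then $\Phi(\Gamma, M_1, \ldots, M_g) = 0$ for some positive definite $\Gamma$. Let $y_i$ be the transpose of $\Gamma^{-1/2} M_i \Gamma^{-1/2}$. Regarded as a vector in $\CC^m \otimes \CC^m$, the matrix $\Gamma^{1/2}$ has full support, and $L(y)^*$ takes it to $\Phi(\Gamma, M_1, \ldots, M_g)\Gamma^{-1/2} = 0$. This proves (1).

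For (2), let $N = LQ$. We have $N(y) + N(y)^* = 2D \otimes 1$ for each self-adjoint tuple $y$. If $w$ is a null vector of either summand, then $\langle w | (D \otimes 1) w \rangle = 0$, so $(D \otimes 1) w = 0$, and $w$ is a null vector of the other summand. The claim follows by Lemma~\ref{2.3}.
\end{proof}

\begin{definition}\label{5.3}
A \emph{reduction} of a requirement is one of the following steps:
\begin{enumerate}
\item replace a listed pencil $L$ by a nonzero proper subpencil $L_1$, unmarked, and by $L/L_1$, marked if $L$ was marked;
\item replace an unmarked pencil $L\colon V \to W$ that has an invertible multiplier $Q$ by the subpencil $(\ker D, W)$ of $LQ$, unmarked.
\end{enumerate}
A requirement is \emph{terminal} if its pencils satisfy hypotheses (1) and (2) of Proposition~\ref{3.1}, none of them has a multiplier, and no marked pencil has its adjoint isomorphic to a listed pencil.
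\end{definition}

Each reduction decreases the sum of the squares of the sizes. This sum therefore bounds the length of any sequence of reductions.

\begin{theorem}\label{5.4}
A requirement holds at some point of $X$ if and only if some sequence of reductions makes it terminal.
\end{theorem}

\begin{proof}
A terminal requirement holds at some point by Proposition~\ref{3.1}. Indeed, take $x = 0$, take each $\rho_j$ to be the given representation on $\H$, extend the matrices of Lemma~\ref{5.2}(1) by zero, and take $r$ to be large. By Lemmas \ref{2.3} and \ref{5.2}(2), a requirement holds wherever any of its reductions holds. This proves one implication.

Conversely, assume that a requirement holds at $x$. After finitely many steps, we may assume that none of its reductions holds at $x$. We show that it is terminal. By Lemma~\ref{2.3}, if a listed pencil had a nonzero proper subpencil that is surjective at $x$, then a reduction of the first kind would hold at $x$. Therefore,
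\begin{equation}\label{simple}
\text{a nonzero subpencil of a listed pencil $L$ that is surjective at $x$ is equal to $L$.}
\end{equation}

Suppose that a listed pencil $L = (A_i)\colon V \to W$ has a multiplier $Q$. If $Qu = 0$, then $\langle u | D u\rangle = 0$, so $Du = 0$, and hence $(A_i Q)^* u = 0$ for all $i \geq 0$. Thus, $L_1 = (\ran Q, (\ker Q)^\perp)$ is a nonzero subpencil of $L$, and the restriction of $Q$ to $(\ker Q)^\perp$ is an invertible multiplier of $L_1$. Since $L_1$ is injective at $x$, it is surjective at $x$ by Lemma~\ref{5.2}(2). By \eqref{simple}, $L_1 = L$. Hence, $Q$ is invertible and $L$ is unmarked, so a reduction of the second kind holds at $x$. We conclude that no listed pencil has a multiplier.

Suppose that $u \neq 0$ is a common null vector of the linear coefficients of a listed pencil $L$. By \eqref{simple}, $L$ is its own subpencil $(\CC u, \CC A_0 u)$. Since $L$ is injective at $x$, the map $A_0$ is invertible. Then, $A_0^{-1}$ is a multiplier, which is impossible.

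Finally, consider a nonzero morphism $L^* \to M$, where $L$ and $M$ are listed. Since $L^*$ is surjective at $x$, so is the image of this morphism. By \eqref{simple}, the morphism is onto. For the same reason, its adjoint $M^* \to L$ is onto, so it is an isomorphism. In this case, $L$ and $M$ are both surjective at $x$, and neither is marked.
\end{proof}

We now translate sequents into requirements. Let $\chi$ be a normal formula, fix $\sigma$, and let $L \colon V \to W$ be the pencil of Lemma~\ref{4.3}. Let $U \subseteq V$ be the kernel of the first coordinate, and let $L_U$ be the subpencil $(U, W)$. In the interpretation $\pi_\sigma(t)$, we have $|\chi| = 0$ if and only if $\ker L(t) \subseteq U \otimes \H$. We consider lists of two kinds, from which any zero pencil is omitted:
\begin{enumerate}
\item a \emph{vanishing list} for $\chi$ is $L_1^*$, $L_U/L_1$, $L/L_1$, where $L_1$ is a subpencil of $L_U$;
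\item a \emph{nonvanishing list} for $\chi$ is $L_1^*$, $L_U/L_1$, $L_2^*$, where $L_1$ is a subpencil of $L_U$ and $L_2$ is a nonzero subpencil of $L/L_1$.
\end{enumerate}
Only $L_2^*$ is marked.

\begin{lemma}\label{5.5}
If a vanishing list for $\chi$ holds at $t \in \Omega$, then $|\chi| = 0$. If a nonvanishing list holds at $t$, then $|\chi| \neq 0$. Each nonempty open subset of $\Omega$ has a nonempty open subset on which some list of one of these two kinds holds.
\end{lemma}

\begin{proof}
Let $V_1 \subseteq U$ be the domain of $L_1$. If $L/L_1$ is injective at $t$, then $\ker L(t) \subseteq V_1 \otimes \H$, so $|\chi| = 0$.

If a nonvanishing list holds, then $L_2(t)$ has a right inverse but no left inverse, so it has a nonzero null vector. Since $L_1$ is surjective at $t$, this vector lifts to a null vector of $L(t)$ that is not in $V_1 \otimes \H$. Since $L_U/L_1$ is injective at $t$, the lift is not in $U \otimes \H$. Thus, $|\chi| \neq 0$.

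For the last claim, apply Theorem~\ref{3.2} to $L_U$ to obtain $L_1$ and a smaller open set on which $L_1^*$ and $L_U/L_1$ are injective. Apply it again to find a point of this set at which $L/L_1$ is split, with surjective part $L_2$. If $L_2$ is injective there, then so is $L/L_1$, and the vanishing list holds. Otherwise, the nonvanishing list holds. Both conditions are open.
\end{proof}

\begin{theorem}\label{5.6}
There is an algorithm that decides whether a Boolean combination of sequents is generically true in $\A$. The answer is the same for all unital purely infinite simple C*-algebras with trivial $K_0$.
\end{theorem}

\begin{proof}
The truth value of each sequent is locally constant on a dense open set. Hence, a Boolean combination fails to be generically true if and only if some disjunct in the disjunctive normal form of its negation holds on a nonempty open set. By Lemma~\ref{4.1} and Theorem~\ref{4.4}, it is sufficient to solve the following problem. Given $\sigma$, normal formulas $\chi_1, \ldots, \chi_n$, and $m \leq n$, decide whether there is a nonempty open subset of $\Omega$ on which $|\chi_j| = 0$ exactly for $j \leq m$.

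Consider the requirements that consist of the $1 \times 1$ pencils $t_1, \ldots, t_k$, a vanishing list for each $\chi_j$ with $j \leq m$, and a nonvanishing list for each $\chi_j$ with $j > m$. By Lemma~\ref{5.5}, the desired open set exists if and only if one of these requirements holds at some point. By Theorem~\ref{5.4}, this is so if and only if one of them can be reduced to a terminal requirement.

The last condition does not mention $\A$. The number of reductions and the dimensions of all the pencils involved have computable bounds, so there are finitely many possible patterns of steps, dimensions, and marks. For each pattern, a subpencil is specified by two unitary matrices that put the coefficients in block triangular form. The definitions of multipliers, morphisms, and terminal requirements quantify only over matrices of known dimensions. We can therefore compute a first-order sentence about the ordered field of real numbers that expresses the condition. Its truth is decidable by Tarski's theorem \cite{Tarski}.
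\end{proof}

\begin{corollary}\label{5.7}
Let $\H$ be separable and infinite-dimensional. The same algorithm decides generic truth in $B(\H)$ when sequents are read modulo finite-dimensional subspaces.
\end{corollary}

\begin{proof}
Let $\kappa$ be the quotient map onto the Calkin algebra, which we represent faithfully on some Hilbert space. It is continuous and surjective on projections. It is also open on projections, because a projection near $\kappa(p)$ has the form $e^{ih}\kappa(p)e^{-ih}$ for a small self-adjoint element $h$, which has a small self-adjoint lift.

By the proof of Theorem~\ref{4.4}, on a dense open set of interpretations in $B(\H)$, each join that is used to evaluate a given defect $\chi$ has the form $\min(n(p+q), 1)$, where $(p+q)^2 \geq (p+q)/n$. Such joins are preserved by $\kappa$. On this set, $\sem{\chi}$ is therefore finite-dimensional if and only if $\chi$ has value zero in the induced interpretation in the Calkin algebra. A continuous open surjection takes dense open sets to dense open sets in both directions, so the claim follows from Theorem~\ref{5.6}.
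\end{proof}

\appendix

\section{}\label{A}

We derive the lemma that was used in Proposition~\ref{3.1} from the following result of Kirchberg and Phillips \cite[Lem.~1.5]{KP}. Let $\A$ be a unital purely infinite simple C*-algebra, let $T\colon \A \to M_d$ be a unital completely positive map, and let $\varphi\colon M_d \to \A$ be a $*$-homomorphism, not necessarily unital. Then, for each finite subset of $\A$ and each $\eps > 0$, there is a partial isometry $u \in \A$ such that $u^*u = \varphi(1)$ and $\|u^* a u - \varphi(T(a))\| < \eps$ for all $a$ in that subset.

\begin{lemma}\label{A.1}
Let $x \in X$, let $\rho$ be a representation of $\A$ on $\K$, and let $y$ be a tuple of self-adjoint operators on $\K$ with $\|y - \rho(x)\| < r$. Let $E \subseteq G$ be finite-dimensional subspaces of $\K$ with $y_i E \subseteq G$ for all $i$. Then, there are a point $x' \in X$ with $\|x' - x\| < 3r$ and a linear map $\xi \mapsto \hat\xi$ from $G$ to $\A$ such that $\hat\xi^*\hat\eta = \langle \xi | \eta \rangle 1$ for $\xi, \eta \in G$ and $x_i' \hat \xi = \widehat{y_i \xi}$ for $\xi \in E$.
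\end{lemma}

\begin{proof}
Enlarging $G$, we may assume that it is nonzero and contains each $\rho(x_i) E$. Identify $G$ with $\CC^d$, and let $T(a)$ be the compression of $\rho(a)$ to $G$. Choose isometries $s_1, \ldots, s_d \in \A$ with orthogonal ranges, and let $\varphi$ take the matrix unit $e_{ab}$ to $s_a s_b^*$. Apply the cited result to the elements $x_i$ and $x_i^2$. The row $s = (us_1 \; \cdots \; us_d)$ is an isometry $G \otimes \H \to \H$ such that $\|s^* a s - T(a) \otimes 1\| < \eps$ for each of these elements. Define $\hat \xi h = s(\xi \otimes h)$.

Let $\iota \colon E \to G$ be the inclusion, let $e = s(\iota \otimes 1)$, and let $D_i = x_i e - s(T(x_i)\iota \otimes 1)$. Expanding, we find that $D_i^* D_i$ differs by $O(\eps)$ from
\begin{equation*}
\iota^*(T(x_i^2) - T(x_i)^2)\iota \otimes 1,
\end{equation*}
which is zero because $\rho(x_i) E \subseteq G$. Hence, for small $\eps$, the operator
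\begin{equation*}
\Delta_i = s(y_i \iota \otimes 1) - x_i e = s((y_i - \rho(x_i))\iota \otimes 1) - D_i
\end{equation*}
has norm less than $r$. Furthermore, $e^* \Delta_i = \iota^* y_i \iota \otimes 1 - e^* x_i e$ is self-adjoint. Therefore,
\begin{equation*}
x_i' = x_i + \Delta_i e^* + e \Delta_i^* - e (e^* \Delta_i) e^*
\end{equation*}
is a self-adjoint element of $\A$ with $\|x_i' - x_i\| < 3r$. It satisfies $x_i' e = x_i e + \Delta_i = s(y_i \iota \otimes 1)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BvN} G. Birkhoff and J. von Neumann, \emph{The logic of quantum mechanics}, Ann. of Math. \textbf{37} (1936), 823--843.

\bibitem{BrownPedersen} L. G. Brown and G. K. Pedersen, \emph{On the geometry of the unit ball of a C*-algebra}, J. Reine Angew. Math. \textbf{469} (1995), 113--147.

\bibitem{BrunsRoddy} G. Bruns and M. Roddy, \emph{A finitely generated modular ortholattice}, Canad. Math. Bull. \textbf{35} (1992), 29--33.

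\bibitem{Cuntz} J. Cuntz, \emph{K-theory for certain C*-algebras}, Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{FortinReutenauer} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), B52f.

\bibitem{Fritz} T. Fritz, \emph{Quantum logic is undecidable}, Arch. Math. Logic \textbf{60} (2021), 329--341.

\bibitem{Haag} R. Haag, \emph{Local quantum physics}, 2nd ed., Springer, 1996.

\bibitem{Harding} J. Harding, \emph{Decidability of the equational theory of the continuous geometry $CG(\mathbb F)$}, J. Philos. Logic \textbf{42} (2013), 461--465.

\bibitem{HardingWang} J. Harding and Z. Wang, \emph{Logical aspects of quantum structures}, arXiv:2108.09819.

\bibitem{Herrmann} C. Herrmann, \emph{On the equational theory of projection lattices of finite von Neumann factors}, J. Symb. Log. \textbf{75} (2010), 1102--1110.

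\bibitem{HerrmannRoddy} C. Herrmann and M. S. Roddy, \emph{Proatomic modular ortholattices: representation and equational theory}, Note Mat. \textbf{19} (1999), 55--88.

\bibitem{Kaplansky} I. Kaplansky, \emph{Any orthocomplemented complete modular lattice is a continuous geometry}, Ann. of Math. \textbf{61} (1955), 524--541.

\bibitem{Kent} A. Kent, \emph{Noncontextual hidden variables and physical measurements}, Phys. Rev. Lett. \textbf{83} (1999), 3755--3757.

\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact C*-algebras and continuous fields in the Cuntz algebra $\mathcal O_2$}, arXiv:funct-an/9712002; cf. J. Reine Angew. Math. \textbf{525} (2000), 17--53. Numbering follows the arXiv version.

\bibitem{Kornell} A. Kornell, \emph{A natural deduction system for orthomodular logic}, arXiv preprint, September 2021.

\bibitem{Meyer} D. A. Meyer, \emph{Finite precision measurement nullifies the Kochen--Specker theorem}, Phys. Rev. Lett. \textbf{83} (1999), 3751--3754.

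\bibitem{Redei} M. R\'edei, \emph{Why John von Neumann did not like the Hilbert space formalism of quantum mechanics (and what he liked instead)}, Stud. Hist. Philos. Modern Phys. \textbf{27} (1996), 493--510.

\bibitem{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem{Tarski} A. Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed., University of California Press, 1951.

\bibitem{Volcic} J. Vol\v ci\v c, \emph{Stable noncommutative polynomials and their determinantal representations}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 152--171.

\bibitem{Wehrung} F. Wehrung, \emph{The dimension monoid of a lattice}, Algebra Universalis \textbf{40} (1998), 247--411.

\end{thebibliography}

\end{document}
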